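\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Breathers up to the phonon band in a system with helicity and dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on a helicoidal chain of Morse oscillators with dipole--dipole interaction has shown that twisting enlarges the range of existence of breathers. The available proofs need either a small coupling or a small amplitude. In this paper we give a proof that needs neither. For every twisting angle between $90^\circ$ and $180^\circ$, and every coupling that leaves the frequency $0.8$ below the phonon band, breathers of finite energy exist for almost every frequency in an explicit interval that contains $0.8$ and ends at the band edge. The admissible range of couplings is found in closed form, and the twist enlarges it monotonically by a factor of eight. For frequencies close to that of the isolated oscillator, we prove existence for all twisting angles and all couplings up to the band edge, with no exceptional values.
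\end{abstract}

\maketitle

\section{Introduction}

The localization of vibrational energy in DNA is often studied with chains of Morse oscillators, each one describing the stretching of a base pair \cite{PB}. S\'anchez-Rey, Archilla, Palmero and Romero \cite{SAPR} considered such a chain with a dipole--dipole interaction that takes the helical structure into account. Working at the frequency $0.8$, they found numerically that breathers persist until the phonon band is reached, and that the twist enlarges their range of existence. They obtained mobile breathers only for twisting angles above $90^\circ$. This is the case of antiparallel dipoles, the one expected in natural DNA.

The rigorous theory covers a much smaller range. Continuation from the anticontinuous limit gives breathers at sufficiently weak coupling \cite{MA}, also for algebraically decaying interactions \cite{BM}. In that regime the stability of multibreathers has been determined \cite{ACSA,KKCR}. Centre manifold and Lyapunov--Schmidt reductions give breathers of small amplitude in chains with nearest neighbour coupling \cite{JSC,BPP,PPP}. The fixed point approach of Ref.~\cite{Hennig} also assumes weak coupling. The variational method of Aubry, Kopidakis and Kadelburg \cite{AKK} has no small parameter, but it applies to convex potentials and to frequencies above the band. Its extension to soft breathers was proposed in Ref.~\cite{AK}. We know of no proof of this kind for the Morse potential.

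In this paper we give such a proof for the model of Ref.~\cite{SAPR}. There are three obstacles. The Morse potential is neither even, convex nor superquadratic, and the coupling changes sign. The chain may have static solutions with open base pairs, which are also critical points of the action. Finally, a critical point might oscillate at a multiple of the prescribed frequency. We deal with the first by a minimax built on the turning points of each oscillator, with the second by a Morse index count, and with the third by the Lebedev--Milin inequality. The passage from rings to the infinite chain follows Pankov's periodic approximation \cite{Pankov}, and the bound on the kinetic energy is a form of Struwe's monotonicity argument \cite{Struwe}.

We find that, for twisting angles of at least $90^\circ$, breathers exist at almost every frequency from below $0.8$ up to the band edge (Theorem~\ref{t1}). For frequencies near $1$, both the restriction on the angle and the exceptional set can be removed (Theorem~\ref{t2}).

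\section{The model}

The Hamiltonian of the infinite chain is
\begin{equation}
H=\sum_{n\in\mathbb Z}\Big(\tfrac12\dot u_n^2+V(u_n)+\tfrac12u_n(Cu)_n\Big),\qquad V(u)=\tfrac12(1-e^{-u})^2 .
\end{equation}
Here $(Cu)_n=\sum_mC_mu_{n+m}$, with
\begin{equation}
C_m=JK_m,\qquad K_m=\frac{\cos m\theta}{|m|^3}\quad(m\ne0),\qquad K_0=0,
\end{equation}
where $J>0$ is the coupling and $\theta\in[0,\pi]$ is the twisting angle. With $\tau=\omega t$, the dynamical equations are
\begin{equation}\label{dyn}
\omega^2u_n''+V'(u_n)+(Cu)_n=0 .
\end{equation}
A \emph{breather of frequency} $\omega$ is a nonconstant solution of (\ref{dyn}) with minimal period $2\pi$ and $\sum_n\int_0^{2\pi}(u_n^2+u_n'^2)\,d\tau<\infty$. Such a solution has finite energy and tends to zero as $|n|\to\infty$.

The squared phonon frequencies are $1+J\hat K(q)$, with $\hat K(q)=\sum_mK_me^{imq}$. We write
\[
g(\theta)=-\min\hat K,\qquad \mu=Jg(\theta),\qquad \lambda=J\max\hat K,
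\]
so that $-\mu\le C\le\lambda$ on $\ell^2$. The change $\theta\to\pi-\theta$ shifts $q$ by $\pi$ and leaves these numbers unchanged.

\begin{lemma}\label{band}
For $\pi/2\le\theta\le\pi$,
\[
g(\theta)=-\hat K(0)=-2\sum_{m\ge1}\frac{\cos m\theta}{m^3}.
\]
This function increases strictly from $\frac3{16}\zeta(3)$ to $\frac32\zeta(3)$. Moreover, $\lambda\le\frac43\mu$.
\end{lemma}

\begin{proof}
Let $z=-\cos\theta\in[0,1]$, $y=\cos q$ and $h=\cosh t$. Using $m^{-2}=\int_0^\infty te^{-mt}dt$ and summing the logarithmic series,
\[
\hat K(q)=-\frac12\int_0^\infty t\ln(4e^{-2t}P)\,dt,\qquad P=h^2+2hzy+y^2+z^2-1 .
\]
The maximum of $P$ is at $y=1$. Hence $g=\int_0^\infty t\ln[2e^{-t}(h+z)]\,dt$, which is increasing and concave in $z$. On the other hand,
\[
P=(h-1)(h+1-2z)+(y+z)^2+2(h-1)z(1+y)\ge(h-1)(h+1-2z).
\]
This bounds $\max\hat K$ by a convex function of $z$, whose values at $z=0$ and $z=1$ are $\frac14\zeta(3)$ and $2\zeta(3)$. These are $4/3$ times the values of $g$, and the inequality follows for all $z$.
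\end{proof}

A frequency $\omega<1$ is therefore below the band exactly when
\begin{equation}\label{Jstar}
J<J_*(\omega,\theta)=\frac{1-\omega^2}{g(\theta)} .
\end{equation}
At $\omega=0.8$ this threshold grows from $0.24/\zeta(3)\approx0.20$, for $\theta=0$ or $\pi$, to $1.92/\zeta(3)\approx1.60$, for $\theta=\pi/2$.

We shall first solve (\ref{dyn}) on rings, that is, with $u_{n+N}=u_n$ and $N$ odd and large. Sums and norms are then taken over one period. The kernel of $C$ is replaced by its periodization, whose diagonal element tends to zero as $N\to\infty$, and the bounds $-\mu\le C\le\lambda$ still hold. Solutions that are even and $2\pi$-periodic in $\tau$ are the critical points on $X=H^1(0,\pi)^N$ of the action
\begin{equation}\label{action}
S_\omega(u)=\omega^2T(u)-\sum_n\av{V(u_n)+\tfrac12u_n(Cu)_n},\qquad T(u)=\tfrac12\sum_n\av{u_n'^2},
\end{equation}
where $\av{\cdot}$ is the time average. We use the notation
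\[
c_n=\av{u_n},\qquad \tilde u_n=u_n-c_n,\qquad \osc u_n=\max u_n-\min u_n,\qquad x^\pm=\max(\pm x,0).
\]
The $\ell^2$ norm is $\|\cdot\|$, and $A$ denotes constants independent of $N$.

\section{Breather existence}

\begin{theorem}\label{t1}
Let $\pi/2\le\theta\le\pi$ and $0<J<J_*(0.8,\theta)$, that is, $0<\mu<0.36$. The chain has a breather of frequency $\omega$ for almost every $\omega>0$ such that
\begin{equation}\label{range}
0.52+\frac\mu3<\omega^2<1-\mu .
\end{equation}
\end{theorem}

The interval (\ref{range}) always contains $\omega=0.8$ in its interior, and its upper end is the edge of the phonon band. It is enough to prove the theorem in an arbitrary compact subinterval $[\omega_1,\omega_2]$. By Lemma~\ref{band}, we have there
\begin{equation}\label{gaps}
\lambda<\omega^2,\qquad 4\omega^2-\lambda>2.08 .
\end{equation}

\subsection{Mean stretchings}

A Morse bond cannot withstand a tension larger than $\max V'=1/4$. We show that this also limits its compression. The reason is that the attractive part $K^-$ of the kernel dominates the repulsive part $K^+$.

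\begin{lemma}\label{cover}
For every bounded sequence $\xi\ge0$, $\ \sup_n(K^+\xi)_n\le\frac9{25}\sup_n(K^-\xi)_n$.
\end{lemma}

\begin{proof}
Normalize $\sup K^-\xi=1$. By symmetry it suffices to show that $\Sigma=\sum_{m\ge1}K_m^+\xi_m\le0.18$. With $z=-\cos\theta$,
\begin{gather*}
K_1=-z,\qquad K_2=\frac{2z^2-1}8,\qquad K_3=\frac{z(3-4z^2)}{27},\\
K_4=\frac{1-8z^2+8z^4}{64},\qquad K_5=\frac{z(20z^2-16z^4-5)}{125}.
\end{gather*}
For every $n$ we have
\begin{equation}\label{window}
z(\xi_{n-1}+\xi_{n+1})+K_2^-(\xi_{n-2}+\xi_{n+2})\le1 .
\end{equation}

Suppose $z\le1/4$. Then $K_2^-\ge7/64$, and $K_1,K_2,K_5,K_6\le0$. Also
\[
K_3\le z/9,\qquad K_4\le K_2^-/8,\qquad K_7\le z/49,\qquad K_8\le K_2^-/49 .
\]
Take (\ref{window}) at $n=2$ with weight $1/9$, and at $n=6$ with weight $1/49$. Since $\frac19+\frac1{49}>\frac18$, their sum bounds all the terms of $\Sigma$ with $m\le8$. The remaining terms are grouped in pairs $(m,m+4)$, with $m\in\{9,10,11,12\}+8\mathbb N_0$. The sum of $m^{-3}$ over these $m$ is less than $0.005$: the first eight terms give less than $0.00435$, and the rest at most $\frac12\sum_{m\ge21}m^{-3}<0.0006$. Thus
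\[
\Sigma\le\tfrac19+\tfrac1{49}+\tfrac{64}7\times0.005<0.178 .
\]

Suppose $z\ge1/4$. We use the pairs $(m,m+2)$, with $m\in\{2,3\}+4\mathbb N_0$. The sum of $m^{-3}$ over those with $m\ge6$ is less than $0.011$: the terms up to $19$ give less than $0.0103$, and the rest at most $\frac12\sum_{m\ge20}m^{-3}<0.0007$. Therefore
\[
\Sigma\le\frac{\max(K_2^+,K_4^+)}z+\frac{\max(K_3^+,K_5^+)}z+\frac{0.011}z .
\]
Note that $K_5/z\le0.01$. For $z\le2^{-1/2}$ the three terms are at most $0.0333$, $0.1019$ and $0.044$. For $z\ge2^{-1/2}$ they are at most $0.125$, $0.038$ and $0.016$. In both cases $\Sigma<0.18$.
\end{proof}

If $\xi\ge0$ is bounded and $C\xi\ge-\beta$, then $C^-\xi\le\beta+C^+\xi$, and the lemma gives
\begin{equation}\label{maxp}
C^-\xi\le\tfrac{25}{16}\beta,\qquad C\xi\le C^+\xi\le\tfrac9{16}\beta .
\end{equation}
In particular, $\xi\equiv1$ yields $\sum_mC_m^+\le\frac9{16}\mu$.

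\begin{lemma}\label{means}
Let $s_*=\ln\frac{1+\sqrt2}2$. There is $L$, independent of $N$, such that every critical point of $S_\omega$ satisfies
\begin{equation}\label{apriori}
-s_*\le c_n\le L,\qquad -\av{V'(u_n)}\le\tfrac14,\qquad V''(c_n)\le1+2^{-1/2}.
\end{equation}
Moreover, $S_\omega$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
The average of (\ref{dyn}) is
\begin{equation}\label{mean}
F_n:=(Cc)_n=-\av{V'(u_n)}=\av{(e^{-u_n}-\tfrac12)^2}-\tfrac14 .
\end{equation}
Let $s=\max_nc_n^-$ and $\xi=c+s\ge0$. Then $C\xi=F-\mu s\ge-\frac14-\mu s$, and (\ref{maxp}) gives
\[
F_n\le\mu s+\tfrac9{16}(\tfrac14+\mu s)\le\tfrac9{64}+\tfrac9{16}s .
\]
If $s>0$, Jensen's inequality gives $F_n\ge e^{2s}-e^s$ at a site with $c_n=-s$. The function $e^{2s}-e^s-\frac9{16}s$ increases for $s\ge0$. At $s_*=0.1882\ldots$ it equals $\frac14-\frac9{16}s_*>\frac9{64}$. Hence $s<s_*$ and $F_n<1/4$, and the bound on $V''(c_n)$ follows. The first inequality in (\ref{maxp}) bounds $c_n$ from above.

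Along a Palais--Smale sequence, (\ref{mean}) holds up to $o(1)$, and the same argument bounds $c$ and $F$. Then (\ref{mean}) bounds $V'(u_n)$ in $L^1$. Testing with $\tilde u$ gives $(\omega^2-\lambda)T\le A'\sqrt T$, where $A'$ may depend on $N$. The sequence is thus bounded in $X$. It has a convergent subsequence, because the gradient is an isomorphism plus a compact map.
\end{proof}

\subsection{Periodic orbits of a ring}

We compare the chain with uncoupled oscillators, one of them softer than the others. Put $d=0.52+\mu/3$ and $d_0=0.13\le d/4$, and choose $\eta>0$ with $(1+\eta)d<\omega_1^2$. Define
\begin{align*}
W_n(x)&=(1+\eta)\big[V(x)+\tfrac12dx^2\big]\qquad(n\ne0),\\
W_0(x)&=(1+\eta)\big[V(x)+\min\{\tfrac12dx^2,\ \tfrac12d_0x^2+\Lambda\}\big].
\end{align*}
Their action variables are $I_n(E)=\frac1\pi\int_{W_n\le E}\sqrt{2(E-W_n(x))}\,dx$.

\begin{lemma}\label{compare}
There are $\Lambda,\gamma>0$ such that, for all large $N$, all $x\in\mathbb R^N$ and all $E\ge0$,
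\begin{gather}
\sum_nV(x_n)+\tfrac12(x,Cx)\le\sum_nW_n(x_n),\label{c1}\\
2\omega_1I_n(E)\ge E\quad\text{for all }n,\qquad \omega_1I_0(E)\ge E-\gamma .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
If the minimum in $W_0(x_0)$ is given by its first entry, (\ref{c1}) follows from $\lambda<d$. Otherwise, let $y$ be the vector $x$ with its component $x_0$ set to zero. Separating the products that contain a negative component,
\[
(x,Cx)\le\lambda\|y\|^2+2\sigma|x_0|\,\|y\|+o(1)x_0^2+A\|x\|\max_nx_n^- ,
\]
where $\sigma$ is the $\ell^2$ norm of the positive off-diagonal entries in a row of $C$. These come in equal pairs, so
\[
\sigma^2\le\tfrac12(\tfrac9{16}\mu)^2<0.0206<0.13\times0.16\le d_0(d-\lambda).
\]
The first two terms are therefore at most $d_0x_0^2+d\|y\|^2$. For large $N$, the last two are at most $\eta d_0\|x\|^2+A(\max x_n^-)^2$. Since $V$ grows exponentially on the negative axis, $A(\max x_n^-)^2\le2\eta\sum V(x_n)+2\Lambda$ for a suitable $\Lambda$. This proves (\ref{c1}).

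Let $n\ne0$, and let $-s<0<r$ be the turning points at energy $E$. From $V(-s)\ge V(s)$ we get $s\le r$, and hence $V(-s)\ge V(r)$. With $w=1-e^{-r}$, this means $s\ge\ln(1+w)$. Thus
\[
rs\ge-\ln(1-w)\ln(1+w)\ge\frac{2w}{2-w}\,\frac{2w}{2+w}\ge w^2=2V(r).
\]
As $d\ge1/2$, it follows that $E\le\frac12(1+\eta)d(r+s)^2\le\frac12\omega_1^2(r+s)^2$. The well is therefore at least as wide, at every energy, as a harmonic well of frequency $2\omega_1$. Comparing areas in the phase plane, $I_n(E)\ge E/2\omega_1$. The same holds for $n=0$, because $W_0\le W_1$.

Finally, for $x\ge0$ we have $W_0(x)\le\gamma+\omega_1^2x^2/8$, with $\gamma=(1+\eta)(\frac12+\Lambda)$. The area of the corresponding half ellipse gives $I_0(E)\ge(E-\gamma)/\omega_1$.
\end{proof}

Let $\chi_n(x)=\operatorname{sgn}(x)\sqrt{W_n(x)}$, which is an increasing homeomorphism of $\mathbb R$. For an interval $U\subset[0,\pi]$, define
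\[
b_n(U)=\chi_n(\max_Uu_n)+\chi_n(\min_Uu_n).
\]
If $b_n(U)=0$, then $u_n$ travels during $U$ between the two turning points of some energy $E$. We now use the Maupertuis inequality $\frac12\omega^2u'^2+E-W\ge\omega|u'|\sqrt{2(E-W)}$. If $U$ has length $\pi/k$, it gives
\begin{equation}\label{maup}
\frac k\pi\int_U\Big(\tfrac12\omega^2u_n'^2-W_n(u_n)\Big)d\tau\ge k\omega I_n(E)-E .
\end{equation}

Let $U_1$ and $U_2$ be the two halves of $[0,\pi]$. Let $\Pi':X\to\mathbb R^{2N-1}$ have as components $b_0([0,\pi])$ and the numbers $b_n(U_1)$, $b_n(U_2)$ with $n\ne0$. Put
\[
\Pi=\big(\Pi',\,b_0(U_1)-b_0(U_2)\big):X\to\mathbb R^{2N}.
\]
If $\Pi(u)=0$, the intervals $\chi_0(u_0(U_1))$ and $\chi_0(u_0(U_2))$ are concentric, and their union is centred at zero. So $b_0(U_1)=b_0(U_2)=0$ as well. Lemma~\ref{compare} and (\ref{maup}) now give
\begin{equation}\label{link}
S_\omega\ge0\ \text{ on }Z=\{\Pi=0\},\qquad S_\omega\ge-\gamma\ \text{ on }\{\Pi'=0\}.
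\end{equation}

Consider the $2N$-dimensional space of loops $u_n=c_n+a_n\cos\tau$. The quadratic part of $S_\omega$ is negative definite on it, because $\omega_2^2<1-\mu$. Thus $S_\omega<0$ on a small sphere about the origin of this space. On this space $\Pi$ vanishes only at the origin. This remains true while each $\chi_n$ is deformed linearly into the identity, and at the end $\Pi$ is an invertible linear map. The sphere therefore defines a class
\[
\alpha\in H_{2N-1}(X\setminus Z;\mathbb Z_2),\qquad \Pi_*\alpha\ne0\ \text{ in }H_{2N-1}(\mathbb R^{2N}\setminus\{0\};\mathbb Z_2).
\]
The complement of a closed ray from the origin is contractible, so every cycle in $\alpha$ meets $\{\Pi'=0\}$. Consequently, the minimax value over these cycles satisfies
\begin{equation}\label{level}
\ell_N(\omega)=\inf_{\mathcal C\in\alpha}\ \max_{\mathcal C}S_\omega\in[-\gamma,0).
\end{equation}
It is a nondecreasing function of $\omega$.

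Negative sublevel sets of $S_\omega$ lie in $X\setminus Z$. Hence, for all small $\varepsilon>0$,
\[
H_{2N-1}\big(\{S_\omega\le\ell_N+\varepsilon\},\{S_\omega\le\ell_N-\varepsilon\};\mathbb Z_2\big)\ne0 .
\]
Indeed, a cycle of $\alpha$ in the larger set would otherwise be homologous to one in the smaller set. We apply the following standard result \cite{MP,Viterbo}. Suppose that a $C^2$ functional on a Hilbert space satisfies the Palais--Smale condition and has Fredholm Hessians. If its relative homology of degree $q$ across a level is nonzero in the above sense, then that level contains a critical point whose Morse index plus nullity is at least $q$. We obtain a solution $u^N$ on the ring with
\begin{equation}\label{index}
S_\omega(u^N)=\ell_N(\omega)<0,\qquad \text{index}+\text{nullity}\ge2N-1 .
\end{equation}

\subsection{Kinetic energy}

We need a bound on this particular critical point. The next lemma provides it for all critical points at the minimax level.

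\begin{lemma}\label{kin}
For almost every $\omega\in(\omega_1,\omega_2)$, $\ \liminf_{N\to\infty}T(u^N)<\infty$.
\end{lemma}

\begin{proof}
Fix $N$ and put $\Omega=\omega^2$. A critical point is determined by $(\Omega,u(0))\in\mathbb R^{N+1}$, since $u'(0)=0$. The condition $u'(\pi)=0$ defines a real analytic subset of the open set where the solution exists up to $\tau=\pi$. This subset is a countable union of analytic submanifolds \cite{BiMi}, and $dS=T\,d\Omega$ on each of them.

By Sard's theorem, almost every $\Omega$ is a regular value of the projection onto $\Omega$ on all these submanifolds. Their regular points are covered by countably many coordinate boxes in which $\Omega$ is one of the coordinates. In each box, $S=f(\Omega)$ and $T=f'(\Omega)$ for a smooth function $f$. The set $\{f=\ell_N\}$ has at most countably many isolated points. At its other points $f'=d\ell_N/d\Omega$, whenever the latter derivative exists.

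Thus, for almost every $\Omega$, every critical point at level $\ell_N$ has $T=d\ell_N/d\Omega$. By (\ref{level}) and monotonicity, $\int(d\ell_N/d\Omega)\,d\Omega\le\gamma$ for each $N$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{The infinite chain}

Fix such an $\omega$ and a subsequence with $T(u^N)\le M$, and omit the superscript $N$. We have
\[
(\osc u_n)^2\le\pi^2\av{u_n'^2},\qquad \sum_n\av{\tilde u_n^2}\le2M .
\]
Together with Lemma~\ref{means}, this bounds $u$ uniformly. In particular, $V''(u_n(\tau))\le B-1$ for some $B\ge1$ independent of $N$. It remains to exclude a growing number of open base pairs, and to exclude a static limit.

Choose $j\in\{1,2\}$ with $C_j<0$, and let $\varepsilon=\min\{0.1,\,C_j^2/4B\}$. Choose $\delta>0$ so that $\osc u_n\le\delta$ implies $V''(u_n(\tau))\le V''(c_n)+\varepsilon$. We call a site \emph{quiet} if $\osc u_n\le\delta$. We call it \emph{open} if it is quiet and $c_n>\ln2$, in which case $V''(c_n)<0$. Let $n_1$ be the number of sites that are not quiet, and $n_2$ the number of open sites. The bound on $T$ gives $n_1\le A$.

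\begin{lemma}\label{open}
For large $N$ we have $n_2\le A$. If $n_1=0$, then $n_2=0$.
\end{lemma}

\begin{proof}
Put $h_n=V''(c_n)+\varepsilon$ at quiet sites and $h_n=B$ at the others. Let $\mathcal H=\operatorname{diag}(h_n)+C$, and let $\nu$ be the number of its negative eigenvalues. The Hessian of $S_\omega$ is bounded below by the quadratic form that acts as $k^2\omega^2-\mathcal H$ on the harmonic $\cos k\tau$. Its index plus nullity is therefore at most
\[
\sum_{k\ge0}\#\{\text{eigenvalues of }\mathcal H\text{ not less than }k^2\omega^2\}.
\]
The terms $k=0,1$ are each at most $N-\nu$. On vectors supported on quiet sites, (\ref{apriori}) and (\ref{gaps}) give
\[
\mathcal H\le1+2^{-1/2}+0.1+\lambda<4\omega^2 .
\]
Each term with $k\ge2$ is thus at most $n_1$, and it vanishes when $k^2\omega^2>B+\lambda$. From (\ref{index}) we conclude that
\begin{equation}\label{nu}
2\nu\le1+An_1 .
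\end{equation}

For an open site $n$, let $v$ have components $1$ at $n$ and $|C_j|/B$ at $n+j$, and zero elsewhere. Then
\[
(v,\mathcal Hv)\le\varepsilon-C_j^2/B+o(1)\le-C_j^2/2B .
\]
The kernel is summable. Hence there is a distance $\Delta$, independent of $N$, such that $\mathcal H$ is negative definite on the span of any family of these vectors whose sites are at least $\Delta$ apart. Therefore $\nu\ge n_2/2\Delta$. Both assertions follow from (\ref{nu}), since $\nu$ is an integer.
\end{proof}

The function $V'$ is concave on $(-\infty,\ln2]$, vanishes at zero, and has $V'(\ln2)=1/4$. Thus, for $x\le\ln2$,
\[
xV'(x)\ge\kappa x^2,\qquad \kappa=\frac1{4\ln2}>0.36>\mu .
\]
Also $xV'(x)\ge0$ for all $x$, and $|\av{V'(u_n)}-V'(c_n)|\le A\av{\tilde u_n^2}$. Multiplying (\ref{mean}) by $c_n$ and summing, we obtain
\begin{equation}\label{cbound}
(\kappa-\mu)\|c\|^2\le\kappa L^2(n_1+n_2)+A\|c\|\max_n\osc u_n .
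\end{equation}
So $\|c\|$ is bounded, and $u$ is bounded in $X$ uniformly in $N$.

Suppose that $\max_n\osc u_n\to0$ along a subsequence. Then $n_1=n_2=0$ eventually, and (\ref{cbound}) shows that $u\to0$ uniformly. Write (\ref{dyn}) as
\begin{equation}\label{R}
(\omega^2\partial_\tau^2+1+C)u=R(u),\qquad R(x)=x-V'(x)=\tfrac32x^2-\tfrac76x^3+\cdots .
\end{equation}
The harmonics $0$ and $1$ lie below the band and all the others lie above it. The linear operator has therefore an inverse bounded uniformly in $N$ on $\ell^2(L^2)$. A uniformly small solution of (\ref{R}) must then vanish, which contradicts $S_\omega(u)<0$.

After a translation we may thus assume that $\osc u_0$ is bounded away from zero. By (\ref{dyn}), the functions $u_n$ are uniformly bounded in $C^3$, so a subsequence converges in $C^2$ at every site. Dominated convergence applies to $Cu$. The limit is a nonconstant $2\pi$-periodic solution on the infinite chain. It belongs to $\ell^2(H^1)$ by Fatou's lemma, and it still satisfies $-\av{V'(u_n)}\le1/4$.

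\subsection{The period}

For a real $2\pi$-periodic function $f\in H^1$ with Fourier coefficients $\hat f_j$, let $D(f)=\sum_{j\in\mathbb Z}|j||\hat f_j|^2$. The Lebedev--Milin inequality \cite{LM,OPS} states that
\[
\ln\av{e^{\tilde f}}\le\tfrac12D(f),\qquad \tilde f=f-\av f .
\]
We combine it with the usual duality between entropy and exponential moments, as is done in Ref.~\cite{Blower} for a different purpose.

\begin{lemma}\label{ent}
If $-\av{V'(f)}\le1/4$, then $\av{\tilde f\,V'(f)}\le(2+\sqrt2)e^{-1/2}D(f)\le2.071\,D(f)$.
\end{lemma}

\begin{proof}
Let $x=e^{-f}$, $\phi=[(x-\frac12)^+]^2$ and $\rho^2=\av\phi$. We have
\[
V'(f)=\tfrac14-\phi-[(x-\tfrac12)^-]^2 ,
\]
so $\rho^2\le1/2$. The last square is a nondecreasing function of $f$. Therefore $\av{\tilde fV'(f)}\le Y:=-\av{\tilde f\phi}$, and we may assume $\rho>0$. Put
\[
t=\sqrt\phi/\rho,\qquad p=\frac\rho{\rho+1/2},\qquad p_0=e^{-1/2},\qquad \Theta=\frac{2p_0}p,
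\]
and note that $p\le2-\sqrt2<p_0$. Then
\begin{align*}
Y&=\Big\langle(\phi-\rho^2)\ln\frac x{\rho+1/2}\Big\rangle\ge\rho^2\av{(t^2-1)\ln[1+p(t-1)]},\\
\mathcal E&:=\av{\phi\ln(\phi/\rho^2)}=\rho^2\av{(t^2-1)G(t)},\qquad G(t)=\frac{t^2\ln t^2}{t^2-1}-1 .
\end{align*}
We claim that $|G(t)|\le\Theta\,|\ln[1+p(t-1)]|$.

For $t<1$, the logarithmic mean of $1$ and $t^2$ lies between $t$ and $(1+t^2)/2$. This gives
\[
1-t\le-G(t)\le\frac{1+t}{1+t^2}(1-t)\le\frac{1+\sqrt2}2(1-t)\le2p_0(1-t),
\]
and the claim follows from $|\ln[1-p(1-t)]|\ge p(1-t)$.

For $t>1$ we have $0\le G(t)=2\ln t+G(1/t)\le2\ln t+1/t-1$. By convexity of the exponential,
\[
e^{G(t)/2}\le t\,e^{(1/t-1)/2}\le1+p_0(t-1).
\]
By concavity of the logarithm, $\ln[1+p_0(t-1)]\le(p_0/p)\ln[1+p(t-1)]$. The claim is proved, and it implies $\mathcal E\le\Theta Y$.

Jensen's inequality for the probability density $\phi/\rho^2$, followed by the Lebedev--Milin inequality, gives
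\[
2\Theta Y\le\mathcal E+\rho^2\ln\av{e^{-2\Theta\tilde f}}\le\Theta Y+2\Theta^2\rho^2D(f).
\]
Hence $Y\le4p_0\rho(\rho+\frac12)D(f)\le(2+\sqrt2)p_0D(f)$.
\end{proof}

Suppose now that our solution has the form $u_n(\tau)=f_n(k\tau)$, with $f_n$ of period $2\pi$ and $k\ge2$. Multiply (\ref{dyn}) by $\tilde u_n$, average and sum. By (\ref{gaps}) and Lemma~\ref{ent},
\[
2.08\sum_nD(f_n)\le\sum_n\sum_{j\ne0}(j^2k^2\omega^2-\lambda)|\hat f_{n,j}|^2\le\sum_n\av{\tilde f_nV'(f_n)}\le2.071\sum_nD(f_n).
\]
The sums are finite, so the solution would be static, which it is not. Its minimal period is therefore $2\pi$, and Theorem~\ref{t1} is proved.

\section{Arbitrary twisting angle}

For $\theta<\pi/2$ the nearest neighbour interaction is repulsive, and Lemma~\ref{cover} is not available. A different argument applies when $\omega$ is near $1$. It uses a reduction to the first harmonic, as in Refs.~\cite{BPP,PPP}. The reduced problem is then solved by minimization, in the spirit of Refs.~\cite{Weinstein,Pankov}. This avoids any nondegeneracy hypothesis and makes the result uniform up to the band edge.

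\begin{theorem}\label{t2}
There is $\omega_*<1$ such that the chain has a breather of frequency $\omega$ for every $\omega\in(\omega_*,1)$, every $\theta\in[0,\pi]$ and every $J\in(0,J_*(\omega,\theta))$.
\end{theorem}

\begin{proof}
Let $\epsilon=1-\omega^2>\mu$. By Lemma~\ref{band}, $\sum_m|C_m|=O(\epsilon)$. All the $O$ terms below are uniform in $\theta$, $J$ and $N$.

On a ring, write $u=a\cos\tau+v$, where $v$ has no first harmonic. On such functions, the inverse of the linear operator in (\ref{R}) is $(\partial_\tau^2+1)^{-1}+O(\epsilon)$. Since $H^1$ is a Banach algebra, $R(u)$ has norm $O((\|a\|_4+\|v\|_X)^2)$ in $X$, where $\|\cdot\|_4$ is the $\ell^4$ norm. For $a$ in a fixed small complex ball of $\ell^4$, the contraction principle gives an analytic solution $v(a)$ of the equation for $v$, with
\[
v_n=a_n^2\big(\tfrac34-\tfrac14\cos2\tau\big)+r_n,\qquad \|r\|_X=O(\epsilon\|a\|_4^2+\|a\|_4^3).
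\]
The critical points of $\Psi(a)=-S_\omega(a\cos\tau+v(a))$ give solutions of (\ref{dyn}).

Let $Q(e)=(e,(\epsilon+C)e)$. For $\|e\|_4=1$,
\begin{equation}\label{ray}
\frac d{ds}\Psi(se)=\frac s2Q(e)-\sum_ne_n\av{R(u_n)\cos\tau}=\frac s2\Big[Q(e)-s^2\big(1+\varrho(s,e)\big)\Big],
\end{equation}
where $\varrho=O(\epsilon+|s|)$. The leading coefficient comes from $3(\frac38-\frac1{16})-\frac76\cdot\frac38=\frac12$. By Cauchy's estimate, also $s\,\partial_s\varrho=O(\epsilon+|s|)$.

Consider the compact set $\{\|e\|_4=1,\ Q(e)\le3\epsilon\}$. On it, $Q(e)\ge(\epsilon-\mu)\|e\|^2\ge\epsilon-\mu>0$. For small $\epsilon$, (\ref{ray}) has a unique small positive zero $s(e)$. This zero is simple, and
\[
s(e)^2=Q(e)\big(1+O(\sqrt\epsilon)\big),\qquad \Psi(s(e)e)=\tfrac18Q(e)^2\big(1+O(\sqrt\epsilon)\big).
\]
A vector supported on one site has $Q\le2\epsilon$ when $N$ is large. The minimum of $\Psi(s(e)e)$ is therefore attained at a point with $Q(e)<3\epsilon$. There both the tangential and the radial derivatives of $\Psi$ vanish, so $a=s(e)e$ is a critical point.

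This point satisfies
\[
\|e\|^2\le\frac{3\epsilon}{\epsilon-\mu},\qquad \max_n|e_n|\ge\frac1{\|e\|},\qquad \frac{\epsilon-\mu}2\le s(e)^2\le4\epsilon .
\]
The solution is thus bounded in $X$, and $\max_n|a_n|$ is bounded away from zero, uniformly in $N$. We translate and let $N\to\infty$ as before. The limit belongs to $\ell^2(H^1)$ and has a nonzero first harmonic, so it is a breather of frequency $\omega$.
\end{proof}

\section{Conclusions}

We have proved that the helicoidal Morse chain with dipole interaction has exact breathers at finite coupling and with no smallness assumption on the amplitude. For twisting angles between $90^\circ$ and $180^\circ$, they exist at almost every frequency from below $0.8$ to the phonon band, for all couplings $J<J_*(0.8,\theta)$. This range of couplings grows monotonically, by a factor of eight, as the angle decreases from $180^\circ$ to $90^\circ$. The enlargement of the existence range reported in Ref.~\cite{SAPR} thus has a rigorous and quantitative counterpart.

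Some questions are left open. Theorem~\ref{t1} allows an exceptional set of frequencies of measure zero, so it does not decide any single prescribed value, such as $0.8$ itself. Below $90^\circ$ our result covers only frequencies near $1$. We have not shown that these breathers lie on the branch continued from the one-site solution, and we make no claim about their stability or mobility.

\end{document}
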